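# A Sharp Convergence Threshold for Fisher Scoring in High-Dimensional Binary Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Fisher scoring, the standard algorithm for fitting generalized linear models, with binary responses and Gaussian covariates. The number of observations $n$ and the number of coefficients $d$ tend to infinity with $d/n\to\kappa$. We compute the exact limit of the local convergence factor and obtain a sharp condition for convergence. Two consequences stand out: (i) for probit regression, at every signal strength, scoring stops converging strictly before the maximum likelihood estimate ceases to exist, and no fixed step size works throughout the existence region; (ii) for the complementary log-log link, scoring fails at every $\kappa>0$.

## 1. Motivation

Binary regression estimates $\beta_*\in\mathbb R^d$ from $n$ independent pairs $(x_i,y_i)$, where $y_i\in\{\pm1\}$ and
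$$
x_i\sim\mathcal N(0,\Sigma),\qquad \mathbb P(y_i=1\mid x_i)=\Xi(x_i^\top\beta_*).
$$
The distribution function $\Xi$ determines the link. The maximum likelihood estimate (MLE) is usually computed by Fisher scoring, also called iteratively reweighted least squares. This is Newton's method with the Hessian replaced by the expected information. It was used for probit analysis by Fisher (1935), extended to generalized linear models by Nelder and Wedderburn (1972), and is the method behind R's `glm`.

The classical justification holds for fixed $d$. As $n\to\infty$ the observed and expected information agree, so the local convergence factor tends to zero (Osborne, 1992; see Jennrich, 1969, for Gauss–Newton). Failures on particular data sets have been reported (Marschner, 2011).

When $d$ is proportional to $n$, the estimator is well understood. Its existence has a sharp threshold (Candès and Sur, 2020; Tang and Ye, 2020; Koriyama and Bellec, 2025), and its limit law is known (Sur and Candès, 2019). To our knowledge, the corresponding questions about the algorithm have remained open.

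- **Q.1** Does scoring converge, with high probability, whenever the MLE exists?
- **Q.2** What is its rate of convergence?
- **Q.3** Can a fixed step size guarantee convergence?

We answer Q.2 with an exact formula. The answers to Q.1 and Q.3 are negative.

The questions concern the extreme eigenvalues of matrices $\sum_iT_ix_ix_i^\top$ with weights of both signs. Lu and Li (2020) and Mondelli and Montanari (2019) treat weights that depend on the design through a fixed direction. Here the weights are evaluated at the MLE, so they depend on the whole design. The closest work is by Asgari, Montanari and Saeed (2025). Using the Kac–Rice formula (see also Maillard, Ben Arous and Biroli, 2020), they find the limiting spectral distribution of the Hessian at the minimizer. A limiting distribution does not suffice for our purpose, because a single outlying eigenvalue destroys convergence. We use the same change of variables, and show that its Jacobian costs only a factor $d$ in probability estimates.

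## 2. The scoring algorithm

Fix the signal strength $\gamma^2=\beta_*^\top\Sigma\beta_*\ge0$. Scoring is equivariant under linear changes of variables, so we take $\Sigma=I$ and $\beta_*=\gamma e_1$.

Let $A$ have rows $a_i=y_ix_i$, and write $A=[s,G]$, where $s$ is the first column. Then $G$ is a standard Gaussian matrix independent of $(y,s)$. We write $(Y,S)$ for a copy of $(y_1,s_1)$, and $Z$ for an independent standard normal variable. Put
$$
\ell_1(z)=-\log\Xi(z),\qquad \ell_{-1}(z)=-\log(1-\Xi(-z)),\qquad 
w_y(z)=\frac{\Xi'(yz)^2}{\Xi(yz)(1-\Xi(yz))}.
$$
The negative log-likelihood is $L(\beta)=\sum_i\ell_{y_i}(a_i^\top\beta)$. Its Hessian and the expected information are
$$
H(\beta)=\sum_i\ell_{y_i}''(a_i^\top\beta)a_ia_i^\top,\qquad F(\beta)=\sum_iw_{y_i}(a_i^\top\beta)a_ia_i^\top .
$$
Scoring with step size $\eta>0$ is the iteration
$$
\beta^{t+1}=\mathcal S(\beta^t),\qquad \mathcal S(\beta)=\beta-\eta F(\beta)^{-1}\nabla L(\beta). \tag{1}
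$$
The usual choice is $\eta=1$. At the MLE $\hat\beta$, the Jacobian of $\mathcal S$ is $I-\eta F^{-1}H$. Let $\lambda_n^-\le\lambda_n^+$ be the extreme eigenvalues of $F(\hat\beta)^{-1}H(\hat\beta)$.

We call the link *regular* if $\Xi$ is real analytic with $\Xi'>0$, if $\ell_y''>0$, and if $\ell_y''$ and $w_y$ are bounded and uniformly continuous. The probit and logit links are regular.

**Definition 1 (state evolution fixed point).** For $\mu\in\mathbb R$ and $\sigma,\tau>0$, let $U$ solve $U+\tau\ell_Y'(U)=\mu S+\sigma Z$. The fixed point equations are
$$
\mathbb E[S\ell_Y'(U)]=0,\qquad \tau^2\,\mathbb E[\ell_Y'(U)^2]=\kappa\sigma^2,\qquad \mathbb E\frac{\tau\ell_Y''(U)}{1+\tau\ell_Y''(U)}=\kappa. \tag{2}
$$

Let $\kappa_{\rm MLE}=\min_t\mathbb E(Z+tS)_-^2\in(0,\tfrac12]$. We use Theorems 2.6 and 2.7 of Koriyama and Bellec (2025). They apply to nonnegative, smooth, strictly convex, strictly decreasing losses with $\mathbb E\ell_y(Z)<\infty$, and state the following.

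- If $\kappa<\kappa_{\rm MLE}$, then $L$ has a minimizer with high probability, and (2) has a unique solution.
- If $\kappa\ge\kappa_{\rm MLE}$, then (2) has no solution.

We have rewritten their third equation by Gaussian integration by parts. From now on $0<\kappa<\kappa_{\rm MLE}$, and $(\mu,\sigma,\tau)$ solves (2). "With high probability" (w.h.p.) means with probability tending to one.

**Theorem 1 (asymptotic characterization).** *Let $\ell_{\pm1}$ be any nonnegative, strictly decreasing $C^2$ losses with $0<\ell_y''\le C$. Let $u\sim\mathcal N(0,n^{-2}I_d)$ be independent of the data. W.h.p. the equations $\nabla L(\hat\beta)=0$ and $\nabla L(\tilde\beta)=u$ have unique solutions. The following limits hold in probability, for both $\beta=\hat\beta$ and $\beta=\tilde\beta$:*

- *$\|A(\tilde\beta-\hat\beta)\|\to0$;*
- *$\beta_1\to\mu$ and $\|(\beta_2,\dots,\beta_d)\|\to\sigma$;*
- *the empirical law of $(y_i,s_i,a_i^\top\beta)$ tends to the law of $(Y,S,U)$ in the Wasserstein distance $W_2$.*

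This preliminary result is essentially known. Appendix A proves the version we need by the message passing argument of Donoho and Montanari (2016) and Sur and Candès (2019).

## 3. Main results

### 3.1 The exact convergence factor

Put $V=(S,(U-\mu S)/\sigma)^\top$. Gaussian integration by parts gives $\mathbb E[Z\ell_Y'(U)]=\kappa\sigma/\tau$. Together with (2), this yields
$$
\mathbb E[\ell_Y'(U)V]=0. \tag{3}
$$

**Definition 2.** Let $T=(T_1,T_{-1})$ be a pair of bounded functions, and let $b=\max\{0,-\inf_{y,z}T_y(z)\}$. For $\alpha>0$ with $\alpha b<1$, put $K=1/(1+\alpha T_Y(U))$ and
$$
\psi(\alpha)=\mathbb E[1-K],\qquad
Q(\alpha)=\mathbb E[(1-K)VV^\top]+\frac{\mathbb E[K\ell_Y'(U)V]\;\mathbb E[K\ell_Y'(U)V]^\top}{\mathbb E[K\ell_Y'(U)^2]}.
$$
We call $T$ *admissible* if $\psi(\alpha)>\kappa$ and $Q(\alpha)\succ0$ for some such $\alpha$. Define
$$
\Lambda_+=\inf\{\lambda>0:\lambda w-\ell''\text{ is admissible}\},\qquad
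\Lambda_-=\sup\{\lambda>0:\ell''-\lambda w\text{ is admissible}\}.
$$

**Theorem 2 (extreme eigenvalues).** *For a regular link, $0<\Lambda_-\le\Lambda_+<\infty$, and $\lambda_n^\pm\to\Lambda_\pm$ in probability.*

**Theorem 3 (phase transition).** *Consider (1) with a regular link.*

*(a) If $\eta\Lambda_+<2$, then w.h.p. the iterates converge linearly to $\hat\beta$ from every point of a neighborhood of $\hat\beta$. The spectral radius of the Jacobian tends in probability to $\max\{|1-\eta\Lambda_+|,|1-\eta\Lambda_-|\}<1$.*

*(b) If $\eta\Lambda_+>2$, then w.h.p. the iterates fail to converge for Lebesgue-almost every $\beta^0\in\mathbb R^d$.*

Two points deserve comment.

1. In (b) the MLE exists and $L$ is strictly convex. The statement is global and concerns all $t\to\infty$ at fixed $n$. A good initialization does not help.
2. The condition on $\psi$ controls the bulk of the spectrum. The restriction $\alpha b<1$ accounts for the worst-fitted observations. The $2\times2$ matrix $Q$ controls outliers associated with the directions $\beta_*$ and $\hat\beta$.

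### 3.2 The probit and complementary log-log links

For the logit link $w=\ell''$, so $\Lambda_\pm=1$. The other two standard links behave differently.

**Theorem 4 (probit).** *Let $\Xi$ be the standard normal distribution function $\Phi$, and fix $\gamma\ge0$.*

*(i) As $\kappa\downarrow0$, $\Lambda_\pm\to1$.*

*(ii) As $\kappa\uparrow\kappa_{\rm MLE}$, $\Lambda_+\to\infty$.*

*(iii) If $5/(5+2\pi)<\kappa<\kappa_{\rm MLE}$, then $\Lambda_+>2$.*

Part (i) recovers the classical picture. Part (ii) shows that, for every step size, scoring fails on an interval of $\kappa$ where the MLE exists. For $\gamma=0$ we have $\kappa_{\rm MLE}=1/2$, and (iii) shows that ordinary scoring fails at least on $0.444\le\kappa<0.5$.

**Theorem 5 (complementary log-log).** *Let $\Xi(z)=1-\exp(-e^z)$, and fix $\gamma\ge0$ and $0<\kappa<\kappa_{\rm MLE}$. Then $\lambda_n^+\to\infty$ in probability. For every $\eta>0$, w.h.p. (1) fails to converge from almost every starting point.*

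In both cases, a badly misclassified observation has substantial curvature $\ell''$ but almost no weight $w$. For fixed $d$ this mismatch averages out. When $d$ is proportional to $n$, there are directions in which it does not.

## 4. Decoupling the weights from the design

Theorem 2 is a consequence of the following statement.

**Proposition 1.** *Let the link be regular, and let $T$ be bounded and uniformly continuous. Put $M=n^{-1}\sum_iT_{y_i}(a_i^\top\hat\beta)a_ia_i^\top$.*

- *If $T$ is admissible, there is $c>0$ such that $\lambda_{\min}(M)\ge c$ w.h.p.*
- *Otherwise, for every $c>0$, $\lambda_{\min}(M)<c$ w.h.p.*

We work with $\tilde\beta=(\tilde\beta_1,\tilde\theta)$, which avoids conditioning on a null event. For each $\theta\ne0$, choose measurably an orthogonal matrix $O_\theta$ with first column $\theta/\|\theta\|$. Write $GO_{\tilde\theta}=[g,B]$, and put
$$
z=A\tilde\beta=\tilde\beta_1s+\|\tilde\theta\|g,\qquad f_i=\ell_{y_i}'(z_i),\qquad \tilde\Pi=(I+n^2ff^\top)^{-1/2}.
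$$
Let $\Gamma$ be an independent $n\times(d-2)$ standard Gaussian matrix.

**Lemma 1 (decoupling).** *Condition on the existence of $\tilde\beta$ and on $(\tilde\beta,y,s,g)$. For every measurable set $\mathcal E$,*
$$
\mathbb P(B\in\mathcal E)\le d\;\mathbb P(\tilde\Pi\Gamma\in\mathcal E)^{1/2}.
$$

*Proof.* Almost surely $\beta\mapsto\nabla L(\beta)$ is an injective local diffeomorphism. Let $p$ be the density of $u$. For measurable $\Psi\ge0$, the substitution $u=\nabla L(\beta)$ gives
$$
\mathbb E[\Psi(y,A,\tilde\beta);\ \tilde\beta\text{ exists}]=\int\mathbb E\big[\Psi(y,A,\beta)\,p(\nabla L(\beta))\det H(\beta)\big]\,d\beta .
$$
For fixed $\beta$ inside the integral, $B$ is standard Gaussian and independent of $(y,s,g)$, and $f$ does not depend on $B$. In rotated coordinates, $\nabla L=(s^\top f,g^\top f,B^\top f)$. So $p(\nabla L)$ depends on $B$ only through the factor $\exp(-n^2\|B^\top f\|^2/2)$, which changes the law of $B$ into that of $\tilde\Pi\Gamma$.

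The conditional law of $B$ therefore has density $\Delta/\mathbb E\Delta$ with respect to the law of $\tilde\Pi\Gamma$, where $\Delta=\det H$. By the Cauchy–Binet formula,
$$
\Delta=\sum_{|J|=d}\Big(\prod_{i\in J}\ell_{y_i}''(z_i)\Big)\det([s,g,B]_J)^2 .
$$
Take $B=\tilde\Pi\Gamma$. Each minor has two deterministic columns and $k=d-2$ i.i.d. centered Gaussian columns. Project the latter off the former. The minor is then distributed as a constant times the determinant of a $k\times k$ standard Gaussian matrix.

The square of that determinant is a product of independent variables $\chi_1^2,\dots,\chi_k^2$. The ratio of its second moment to its squared mean is $\prod_{j\le k}(j+2)/j\le d^2$. Minkowski's inequality now gives $(\mathbb E\Delta^2)^{1/2}\le d\,\mathbb E\Delta$, and Cauchy–Schwarz finishes the proof. ∎

Thus exponentially small probabilities transfer from a Gaussian model. The Gaussian estimate we need is proved in Appendix B.

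**Lemma 2.** *Let $T_n$ be deterministic symmetric $n\times n$ matrices with $-bI\preceq T_n\preceq CI$, where $b\ge0$. Suppose their spectral distributions tend to $\nu$, and that $-b\in\operatorname{supp}\nu$ if $b>0$. Let $X_n$ be deterministic $n\times2$ matrices with $\|X_n\|\le C\sqrt n$. Suppose that, whenever $\alpha>0$ and $\alpha b<1$,*
$$
n^{-1}X_n^\top\big(I-(I+\alpha T_n)^{-1}\big)X_n\to Q(\alpha).
$$
*Put $\psi(\alpha)=\int\frac{\alpha x}{1+\alpha x}\,\nu(dx)$. Let $\Gamma$ be an $n\times k$ standard Gaussian matrix with $k/n\to\kappa<1$, and let*
$$
\varrho_n=\lambda_{\min}\big(n^{-1}[X_n,\Gamma]^\top T_n[X_n,\Gamma]\big).
$$
*(a) Suppose some such $\alpha$ has $\psi(\alpha)>\kappa$ and $Q(\alpha)\succ0$. Then $\mathbb P(\varrho_n\le c)$ is exponentially small in $n$, for a constant $c>0$ that depends only on the limits.*

*(b) Otherwise, $\mathbb P(\varrho_n\ge c)$ is exponentially small for every $c>0$.*

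*Proof of Proposition 1.* By Theorem 1 and uniform continuity, replacing $\hat\beta$ by $\tilde\beta$ changes $M$ by $o(1)$ in norm. After this replacement, $M$ is orthogonally similar to $n^{-1}[X,B]^\top D[X,B]$, where $X=[s,g]$ and $D=\operatorname{diag}(T_{y_i}(z_i))$.

Choose $\delta_n\to0$ so slowly that w.h.p. the limits in Theorem 1 hold to within $\delta_n$. Fix any deterministic sequence of values of $(\tilde\beta,y,s,g)$ with this property. Then $\|f\|^2/n$ has a positive limit, and $X^\top f/n\to0$ by (3).

Let $\Pi$ be the projection onto $f^\perp$. On the event $\|\Gamma\|\le3\sqrt n$, whose complement is exponentially unlikely,
$$
\big\|[X,\tilde\Pi\Gamma]-\Pi[X,\Gamma]\big\|=o(\sqrt n).
$$
We therefore apply Lemma 2 with $T_n=\Pi D\Pi$.

This matrix differs from $D$ by rank at most two, so $\nu$ is the law of $T_Y(U)$. Given $Y$, the variable $U$ has full support. Hence $-b\in\operatorname{supp}\nu$ when $b>0$. With $K_n=(I+\alpha D)^{-1}$, the inverse of $I+\alpha T_n$ on $f^\perp$ is
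$$
K_n-\frac{K_nff^\top K_n}{f^\top K_nf}.
$$
Convergence in $W_2$ then shows that $\psi$ and $Q$ are those of Definition 2.

Along every such sequence, the unwanted event is exponentially unlikely in the Gaussian model. The bound of Lemma 1 thus tends to zero along every such sequence, and hence uniformly over the conditioning values. ∎

## 5. Future work

Several questions are not settled here. Theorem 3(a) is local, and we do not show that the default starting point lies in the basin of attraction. Theorem 3(b) holds for almost every start, so it does not cover one prescribed deterministic start. We have not proved that $\Lambda_+$ is monotone in $\kappa$, and we do not treat the critical case $\eta\Lambda_+=2$. Models with an intercept and non-Gaussian covariates also remain to be studied.

## Appendix A. Proof of Theorem 1

**Uniform conditioning.** Let $q_{\pm1}$ be positive continuous functions and let $r>0$. There is $c>0$ such that w.h.p.
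$$
\|A\|\le2\sqrt n,\qquad \sum_iq_{y_i}(a_i^\top\beta)a_ia_i^\top\succeq cnI\quad\text{for all }\|\beta\|\le r. \tag{4}
$$
To see this, recall that the rows of $A$ are standard Gaussian up to sign, and that $\kappa<1/2$. The norm bound is standard.

A fixed set of $\lceil(1-\delta)n\rceil$ rows has least singular value at least $\sqrt{(1-\delta)n}-\sqrt d-\sqrt n/10$, except with probability $e^{-n/200}$. For small $\delta$ this exceeds $\sqrt n/10$, and a union bound covers all such sets. Finally, if $\|\beta\|\le r$, at most $\delta n$ indices have $|a_i^\top\beta|>2r/\sqrt\delta$. This proves (4).

**Message passing.** Let $P_y$ be the inverse of $z\mapsto z+\tau\ell_y'(z)$. Define the Lipschitz function
$$
R(h;y,s)=P_y(\mu s+h)-(\mu s+h)=-\tau\ell_y'(P_y(\mu s+h)).
$$
At $(\sigma Z;Y,S)$, the equations (2) read $\mathbb E[SR]=0$, $\mathbb ER^2=\kappa\sigma^2$ and $\mathbb E\,\partial_hR=-\kappa$. Since $-1<\partial_hR<0$, we have $\chi:=\mathbb E(\partial_hR)^2/\kappa<1$.

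Start from a deterministic $\theta^0$ of norm $\sigma$, with $R(h^{-1})=0$, and iterate
$$
h^t=G\theta^t-R(h^{t-1}),\qquad \theta^{t+1}=\theta^t+\frac{G^\top R(h^t)}{d-1}.
$$
Here $R$ acts coordinatewise.

We apply state evolution (Bayati and Montanari, 2011; Berthier, Montanari and Nguyen, 2020). For fixed $t$, the empirical law of $(y_i,s_i,h_i^0,\dots,h_i^t)$ converges in $W_2$, in probability, to that of $(Y,S,W^0,\dots,W^t)$. The $W^j$ are jointly centered Gaussian and independent of $(Y,S)$, with
$$
\mathbb E[W^jW^k]=\lim\langle\theta^j,\theta^k\rangle,\qquad \mathbb E[W^{j+1}W^{k+1}]=\kappa^{-1}\mathbb E[R(W^j)R(W^k)].
$$
In particular, each $W^j$ has variance $\sigma^2$.

Put $D_t=\mathbb E(W^{t+1}-W^t)^2$. Expand $R$ in Hermite polynomials, conditionally on $(Y,S)$, and use $1-\rho^j\le j(1-\rho)$ for $|\rho|\le1$. This gives
$$
D_t=\kappa^{-1}\mathbb E\big(R(W^t)-R(W^{t-1})\big)^2\le\chi D_{t-1}.
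$$
Hence $D_t\to0$.

**Comparison with the minimizer.** Put $\bar\beta^t=(\mu,\theta^t)$ and $v^t=\mu s+h^t+R(h^t)$. The empirical law of $(y_i,s_i,v_i^t)$ tends to that of $(Y,S,U)$, and $\|A\bar\beta^t-v^t\|^2/n\to\kappa D_t$. Moreover,
$$
-\tau A^\top\ell'(v^t)=\big(s^\top R(h^t),\ (d-1)(\theta^{t+1}-\theta^t)\big).
$$
Since $\ell'$ is Lipschitz, $\|\nabla L(\bar\beta^t)\|\le n(C\sqrt{D_t}+o(1))$, with $C$ independent of $t$.

By (4), $L$ is $cn$-strongly convex on the ball of radius $|\mu|+\sigma+2$. For large $t$, both $L$ and $L-u^\top\beta$ therefore have minimizers within $C\sqrt{D_t}+o(1)$ of $\bar\beta^t$. These are unique by strict convexity, and $\|\tilde\beta-\hat\beta\|\le\|u\|/(cn)$. Let $n\to\infty$ and then $t\to\infty$. ∎

## Appendix B. Proof of Lemma 2

We drop the index $n$ from $T_n$ and $X_n$.

**Part (a).** We use Gordon's inequality in the following form (Gordon, 1985; Miolane and Montanari, 2021). Let $\xi,\zeta$ be independent standard Gaussian vectors. For a continuous function $\phi$ and compact domains, which may include extra minimization variables $\omega$,
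$$
\mathbb P\Big(\min_{v,\omega}\max_o\,[o^\top\Gamma v+\phi]\le t\Big)\le2\,\mathbb P\Big(\min_{v,\omega}\max_o\,[\|v\|\xi^\top o+\|o\|\zeta^\top v+\phi]\le t\Big).
$$
Take $\omega=(p,x)$ and $\phi=\alpha x^\top Tx+o^\top(Xp-x)$. The domains are
$$
\|p\|^2+\|v\|^2=1,\qquad \|x\|\le(C+3)\sqrt n,\qquad \|o\|\le C'\sqrt n.
$$
If $\|\Gamma\|\le3\sqrt n$, the choice $x=Xp+\Gamma v$ shows that the first min-max is at most $\alpha n\varrho_n$.

For the second, put $e=Xp+\|v\|\xi$, $r=\|e-x\|$ and $r_0=\|\zeta\|\|v\|$. On the event $\|\xi\|,\|\zeta\|\le2\sqrt n$, a large enough constant $C'$ satisfies $r+r_0\le C'\sqrt n$. The maximum over $o$ is then at least
$$
\alpha x^\top Tx+C'\sqrt n\,(r-r_0)_+\ \ge\ \alpha x^\top Tx+r^2-r_0^2\ \ge\ e^\top\big(I-(I+\alpha T)^{-1}\big)e-r_0^2 .
$$
Fix $\delta>0$. Gaussian linear and quadratic forms concentrate. So, outside an exponentially unlikely event, the right side divided by $n$ is at least
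$$
p^\top Q(\alpha)p+\|v\|^2(\psi(\alpha)-\kappa)-\delta
$$
for all $(p,v)$. For small $\delta$ this is bounded below by a positive constant, which proves (a).

**Part (b).** Suppose that $\mathbb P(\varrho_n\ge c)\ge e^{-o(n)}$ along a subsequence. We construct an $\alpha$ as in (a).

On $\{\|\Gamma\|\le3\sqrt n\}$, the function $\varrho_n$ is $O(n^{-1/2})$-Lipschitz in $\Gamma$. Applying Gaussian concentration to a Lipschitz extension, we get $\varrho_n\ge c/2$ w.h.p. along the subsequence.

Put $N=\Gamma^\top T\Gamma/n$. For nonreal $t$, define
$$
\alpha_n(t)=n^{-1}\operatorname{tr}(N+t)^{-1},\qquad P(t)=n^{-1}\Gamma(N+t)^{-1}\Gamma^\top .
$$
Along a further subsequence,
$$
\mathbb E\alpha_n(t)\to\alpha(t)=\int\frac{\pi(dx)}{x+t},
$$
where $\pi$ has mass $\kappa$ and compact support in $[c/2,\infty)$. In particular, $\alpha(t)$ is nonreal when $t$ is nonreal.

Gaussian integration by parts gives
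$$
\mathbb EP=\mathbb E[\alpha_n(I-TP)]-n^{-2}\,\mathbb E[T\Gamma(N+t)^{-2}\Gamma^\top].
$$
The last term has norm $O(1/n)$. By the Poincaré inequality, $\alpha_n$ and the entries of $X^\top TPTX/n$ have variance $O(1/n)$. Consequently
$$
\|\mathbb EP-\alpha(I+\alpha T)^{-1}\|\to0 .
$$
The identity $\operatorname{tr}(TP)=k-tn\alpha_n$ now gives
$$
\psi(\alpha(t))=\kappa-t\alpha(t). \tag{5}
$$
We also obtain, in probability,
$$
n^{-1}X^\top(T-TP(t)T)X-n^{-1}X^\top T(I+\alpha(t)T)^{-1}X\to0. \tag{6}
$$

On $(-c/2,\infty)$, the function $\alpha(t)$ is positive, has negative derivative, and tends to zero at infinity. We claim that $b\,\alpha(t)<1$ on this interval. The argument is that of Silverstein and Choi (1995).

If the claim fails, then $b>0$ and $\alpha(t_0)=1/b$ for some $t_0>-c/2$. Near $1/b$, the function $\alpha$ has an analytic inverse $t(a)$, which is real on the real axis. By (5), for nonreal $a$ near $1/b$,
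$$
1-\frac1a\int\frac{\nu(dx)}{x+1/a}=\kappa-a\,t(a).
$$
So the Stieltjes transform of $\nu$ extends continuously, with real values, to an interval around $-b$. Stieltjes inversion gives $-b\notin\operatorname{supp}\nu$, a contradiction.

Now take $t_1=-c/4$ and $\alpha=\alpha(t_1)$. By continuity (5) holds at $t_1$, so $\psi(\alpha)>\kappa$. W.h.p. both terms in (6) are uniformly Lipschitz in $t$ near $t_1$. Hence (6) also holds at $t_1$.

The second term of (6) tends to $Q(\alpha)/\alpha$. The first is the Schur complement of the lower block in
$$
n^{-1}[X,\Gamma]^\top T[X,\Gamma]+t_1\operatorname{diag}(0,I_k)\succeq (c/4)I .
$$
Thus $Q(\alpha)\succ0$, contrary to the hypothesis of (b). ∎

## Appendix C. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Evaluate $F$ and $H$ at $\hat\beta$. By (4), w.h.p. both lie between $c_0nI$ and $C_0nI$.

If $\lambda w-\ell''$ is admissible, Proposition 1 gives $\lambda F-H\succ0$, so $\lambda_n^+<\lambda$ w.h.p.

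Suppose it is not admissible, and let $\lambda'<\lambda$. On the event $\lambda_n^+\le\lambda'$ we have $\lambda F-H\succeq(\lambda-\lambda')F$. By Proposition 1, this event has vanishing probability.

Together these statements give $\lambda_n^+\to\Lambda_+$. The same argument applied to $H-\lambda F$ gives $\lambda_n^-\to\Lambda_-$. Both limits lie in $[c_0/C_0,\,C_0/c_0]$. ∎

Part (a) of Theorem 3 follows from Theorem 2 by linearization. Part (b) follows from Theorem 2 and the next lemma, which adapts the saddle-avoidance argument of Lee, Simchowitz, Jordan and Recht (2016).

**Lemma 3.** *Let $\Xi$ be analytic with $\Xi'>0$ and $\ell_y''>0$. Almost surely, if $\hat\beta$ exists and $\eta\lambda_n^+>2$, then the starting points from which (1) converges form a null set.*

*Proof.* Fix $y$. The function $\det D\mathcal S(\beta)$ is analytic in $(A,\beta)$ on the connected set where $A$ has full rank.

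It is not identically zero. Indeed, let $A$ consist of $I_d$ above a zero block. Then $\mathcal S$ acts coordinatewise by $z\mapsto z-\eta\ell_y'(z)/w_y(z)$. This map exceeds $z$ everywhere, so it is not constant.

Given $y$, the matrix $A$ has a density. So almost surely the critical points of $\mathcal S$ form a null set. Preimages of null sets under $\mathcal S$ are then null.

The Jacobian $J$ at $\hat\beta$ is self-adjoint for the inner product given by $F(\hat\beta)$, and we use that norm. Split $\mathbb R^d=E_u\oplus E_c$ according to whether the eigenvalues have modulus greater than one or at most one. Let $1+4\delta$ be the least modulus on $E_u\neq\{0\}$. Choose a closed ball around $\hat\beta$ on which $\mathcal S-J$ is $\delta$-Lipschitz.

Suppose two points of the ball have difference $v$ with $\|v_c\|\le\|v_u\|$. The difference $v'$ of their images satisfies
$$
\|v'_u\|\ge(1+2\delta)\|v_u\|\ge\|v'_c\|.
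$$
Therefore each translate of $E_u$ contains at most one point whose orbit stays in the ball forever. These points form a closed set, which is null by Fubini's theorem.

A convergent orbit must tend to the unique fixed point $\hat\beta$, so it eventually enters this set. A countable union of preimages completes the proof. ∎

## Appendix D. Proofs of Theorems 4 and 5

*Proof of Theorem 4.* For the probit link, $\ell$ and $w$ do not depend on $y$. With $m=\Phi'/\Phi$,
$$
\ell'=-m,\qquad \ell''(z)=m(z)(z+m(z)),\qquad w(z)=m(z)m(-z).
$$
The function $\ell''$ decreases from $1$ to $0$ (Sampford, 1953), and $w$ vanishes at $\pm\infty$. So $b=1$ for $T=\lambda w-\ell''$. The ratio $w/\ell''$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$. Hence $w\le C_1\ell''$ for some constant $C_1$.

We first bound the solution of (2). By (3), $\mathbb E[Um(U)]=0$. The function $zm(z)$ is bounded for $z\ge0$ and is at most $-z^2$ for $z<0$. It follows that $\|U_-\|_{L^2}\le C$.

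The variable $S$ has full support, so homogeneity and compactness give $\|(\mu S+\sigma Z)_-\|_{L^2}\ge c(|\mu|+\sigma)$. Since $\mu S+\sigma Z=U-\tau m(U)$ and $m(z)\le z_-+m(0)$,
$$
c(|\mu|+\sigma)\le C+\tau\|m(U)\|_{L^2},\qquad \tau\|m(U)\|_{L^2}=\sqrt\kappa\,\sigma\le C\tau. \tag{7}
$$

**(i)** For small $\kappa$, (7) bounds $\mu$, $\sigma$ and $\|U\|_{L^2}$. The third equation in (2) then gives $\tau=O(\kappa)$, and the second gives $\sigma\to0$.

The density of $S$ is $2\Phi(\gamma s)\Phi'(s)$. The function $\mu\mapsto\mathbb E[Sm(\mu S)]$ is strictly decreasing and vanishes at $\gamma$. So the first equation in (2) gives $\mu\to\gamma$. Thus $U\to\gamma S$ and $V\to(S,Z)^\top$ in $L^2$.

The identity $\Phi(z)\ell''(z)+\Phi(-z)\ell''(-z)=w(z)$ implies
$$
\mathbb E[\ell''(\gamma S)S^j]=\mathbb E[w(\gamma S)S^j]>0,\qquad j=0,2.
$$
Let $T=\lambda w-\ell''$ with $\lambda>1$, or $T=\ell''-\lambda w$ with $\lambda<1$. In both cases $\mathbb E[T(\gamma S)S^j]>0$ for $j=0,2$. For a small fixed $\alpha$, it follows that $\psi(\alpha)$ has a positive limit as $\kappa\downarrow0$, and $\mathbb E[(1-K)VV^\top]$ has a positive definite limit. So $T$ is admissible for small $\kappa$, which proves (i).

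**(ii)** If $\lambda w-\ell''$ is admissible, then $\alpha<1$ and
$$
\kappa<\psi(\alpha)\le\mathbb E\frac{C_1\lambda\ell''(U)}{1+C_1\lambda\ell''(U)}.
$$
Comparison with (2) gives $\Lambda_+\ge\tau/C_1$.

Suppose $\tau$ stays bounded along a sequence $\kappa\uparrow\kappa_{\rm MLE}$. By (7), a subsequence of $(\mu,\sigma,\tau)$ converges. By dominated convergence, the limit satisfies (2) at $\kappa_{\rm MLE}$. Its $\tau$ is positive by the third equation, and its $\sigma$ is then positive by the second. No such solution exists, so $\tau\to\infty$.

**(iii)** A square lies in its circumscribed disc, so $(2\Phi(z)-1)^2\le1-e^{-z^2}$. This is equivalent to $w\le2/\pi$.

For $z\le0$ we have $\ell''(z)\ge2/\pi$, and therefore $2w-\ell''\le2/\pi$.

For $z\ge0$, use the function $r(z)=z+m(z)$, which is positive and increasing:
$$
2w(z)-\ell''(z)=w(z)+m(z)\big(r(-z)-m(z)\big)\le\frac2\pi+\frac{r(0)^2}4=\frac5{2\pi}.
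$$
Hence $\psi(\alpha)\le5/(5+2\pi)+O(\delta)$ for all $\alpha<1$ and all $\lambda\le2+\delta$. If $\kappa>5/(5+2\pi)$ and $\delta$ is small, no such $\lambda$ is admissible. ∎

*Proof of Theorem 5.* Here $\ell_{-1}(z)=e^{-z}$. With $v=e^z$, we have $\ell_1'(z)=-v/(e^v-1)$, so $\ell_1''$ is positive and bounded. Also $w_1(z)=w_{-1}(-z)=v^2/(e^v-1)\le1$. The MLE exists w.h.p. by the result quoted in Section 2.

Fix $r>0$. On $(-\infty,-r]$, replace $\ell_{-1}$ by its second-order Taylor polynomial at $-r$. The modified losses satisfy the hypotheses of Theorem 1, with the same $\kappa_{\rm MLE}$. Given $Y=-1$, the variable $U$ has full support. So w.h.p. the modified minimizer has an index $i$ with $y_i=-1$ and $a_i^\top\beta<-r$.

The true MLE must also have such an index. Otherwise it would be a stationary point of the modified objective, and hence its minimizer.

For that index, w.h.p.,
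$$
\lambda_n^+\ge\frac{a_i^\top Ha_i}{a_i^\top Fa_i}\ge\frac{e^r\|a_i\|^2}{\|A\|^2}\ge\frac{\kappa e^r}{10}.
$$
Since $r$ is arbitrary, $\lambda_n^+\to\infty$ in probability. Lemma 3 gives the second claim. ∎
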